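\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\SE}{\mathrm{SE}(3)}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{\bf Generic 6R Robots and Cuspidality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A serial robot is {\em cuspidal} if it can pass from one solution of
its inverse kinematic problem to another without meeting a singularity. It has
been asserted, on numerical evidence, that almost every robot with six revolute
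joints is cuspidal, and it has been asked whether every cuspidal robot of this
kind has a cusp. We show that both statements are false. We exhibit a non-empty
open set of noncuspidal 6R robots, and a non-empty open set of cuspidal 6R robots
whose only singularities are folds. We also prove that every robot with a
spherical wrist at its end is a limit of cuspidal robots.
\end{abstract}

\section{Introduction}

We construct two explicit robots with six revolute joints (6R robots) whose real
inverse kinematics can be described completely, and we show that the description
survives {\em every} sufficiently small change of their geometry. The two robots
differ in the length of one link. The first shows that cuspidality is not a
generic property of 6R robots. The second shows that it can occur without any
cusp. We begin with a summary of these results.
\smallskip

A 6R robot is given by its six joint axes in a reference position. We call this
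sextuple $D$ of oriented lines a {\em design}. The designs form a real algebraic
manifold $\De$ of dimension $24$. Each design determines a kinematic map
\[
F_D:\T^6\longrightarrow \SE,\qquad \T:=\R/2\pi\mathbb{Z},
\]
which sends the joint angles to the pose of the last link. The connected
components of the set of regular points of $F_D$ are the {\em aspects} of the
robot, and the robot is {\em cuspidal} if $F_D$ fails to be injective on some
aspect. We call a design {\em stably noncuspidal} if it has a neighbourhood in
$\De$ consisting of noncuspidal designs. Precise definitions are given in
Section 2.
\smallskip

Consider the robot whose Denavit--Hartenberg link lengths, twists and offsets
are
\[
(a_1,\ldots,a_5)=(4,0,0,0,b),\qquad
(\alpha_1,\ldots,\alpha_5)=(90^\circ,90^\circ,30^\circ,20^\circ,90^\circ),
\]
\[
(d_2,\ldots,d_5)=(0,2,0,0).
\]
For $b=1$, Theorem \ref{th:A} shows that this robot is stably noncuspidal. More
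precisely, every design close to it has exactly two aspects, and the closure of
each aspect is mapped homeomorphically onto the whole workspace. Thus the
noncuspidal designs have positive measure and are Zariski dense in $\De$.
\smallskip

For $b=4$, Theorem \ref{th:B} shows that the robot and all designs close to it
are cuspidal, although each of their singular points is a fold. In particular,
none of these robots has a cusp.
\smallskip

Both results come from placing a spherical wrist of limited range in the {\em
middle} of the chain. The inverse kinematic problem then asks for the
intersections of a circle with a torus. Besides the singularities of the wrist,
the robot would be singular where the circle is tangent to the torus. But the
wrist only admits intersections at a steep angle, so these tangencies are never
reached.
\smallskip

If the wrist sits at the {\em end} of the chain, as in most industrial robots,
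the singularities of the other three joints cannot be avoided. Indeed, every
coordinate of the wrist centre attains a maximum. The resulting critical locus
crosses the singular locus of the wrist, and a generic perturbation opens the
crossing and joins two aspects. In Theorem \ref{th:C} we deduce that no such
robot is stably noncuspidal. If its positioning arm has a fold, then {\em almost
all} designs near it are cuspidal.
\smallskip

Nonsingular changes of solution were discovered by Parenti-Castelli and Innocenti
\cite{pci}; see \cite{review} for a survey. To our knowledge, all 6R robots
previously proved to be noncuspidal satisfy exact geometric relations, such as
concurrent or parallel axes, and therefore lie in a null set of designs. Wenger
\cite[Section 5]{wenger} expected 6R robots without such relations to be cuspidal
as a rule. After the numerical study of Salunkhe, Marauli, M\"uller, Chablat and
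Wenger \cite{ijrr}, Elias and Wen \cite[Section 1]{ew} state that ``a robot with a
randomly chosen geometry is almost surely cuspidal''. Theorem \ref{th:A} refutes
this for every probability distribution with a positive density. The same authors
record that it is unknown whether a 6R robot is cuspidal if and only if it has a
cusp \cite[Section 2.3.1]{ew}. Theorem \ref{th:B} answers this question.
Cuspidality of any given robot is decidable \cite{issac}, but according to
\cite{ew} that algorithm has not been implemented for six joints. Our proofs use
no machine computation.
\smallskip

Several ingredients are borrowed. The decoupling of a robot at three concurrent
axes is due to Pieper \cite{pieper}. Transversality of manipulator Jacobians was
studied by Pai and Leu \cite{pl} and by Donelan \cite{donelan}. We prove the
statement we need, Proposition \ref{prop:gen}, by the method used for polar
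varieties in \cite[Section 2.3]{bghm}: one differentiates a determinantal equation
with respect to parameters and applies the weak transversality theorem. For {\em
parallel} robots it is known that cuspidality does not require a cusp \cite{ccw},
and that perturbing a singularity of corank two produces cusps \cite{hidden}. The
latter observation is the closest precedent of Theorem \ref{th:C}.
\smallskip

Our open sets are obtained by compactness, and we do not estimate their size. They
may well be too small to be met by random sampling. As is customary, we disregard
joint limits and self-collisions.
\smallskip

For generic positioning arms with {\em three} revolute joints, Salunkhe,
Spartalis, Capco, Chablat and Wenger \cite{threeR} proved that cuspidality is
equivalent to the existence of a cusp, and they proposed to look for a similar
result for generic 6R robots. Theorem \ref{th:B} shows that no genericity
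assumption can extend their criterion to six joints.

\section{Singular Loci}

\subsection{Notation, Basic Notions and Conventions}

We identify the oriented line through $p\in\R^3$ with unit direction $u$ with its
{\em twist} $(u,p\times u)$. The oriented lines thus form the connected
four-dimensional manifold
\[
\Li:=\{(u,m)\in\R^3\times\R^3\;|\;|u|=1,\ u\cdot m=0\}.
\]
Rotation about the line at unit speed gives the point $x$ the velocity
$u\times(x-p)$. The linear part of a rigid motion $A$ is denoted by $\vec A$.
Identifying $\T$ with the unit circle, we may speak of semialgebraic subsets of
$\T^6$ and of their dimension \cite{bcr}.
\smallskip

Let $\De:=\Li^6$ and $D=(L_1,\ldots,L_6)\in\De$. We write $u_i$ for the direction
of $L_i$ and $R_i(t)$ for the rotation about $L_i$ by the angle $t$, and we set
\[
F_D(\theta):=R_1(\theta_1)\cdots R_6(\theta_6).
\]
In the configuration $\theta$ the $i$-th axis occupies the position
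\[
L_i(\theta):=R_1(\theta_1)\cdots R_{i-1}(\theta_{i-1})L_i .
\]
The twist of $L_i(\theta)$ is the right-translated partial derivative
$(\partial_iF_D)F_D^{-1}$. Hence the Jacobian determinant of $F_D$ is
\[
\Delta_D(\theta):=\det\bigl(L_1(\theta),\ldots,L_6(\theta)\bigr).
\]
The design $D^\theta:=(L_1(\theta),\ldots,L_6(\theta))$ describes the same robot
with another reference position, since
$F_D(\theta+\theta')=F_{D^\theta}(\theta')F_D(\theta)$. For fixed $\theta$ the map
$D\mapsto D^\theta$ is a diffeomorphism of $\De$ with inverse
$D\mapsto D^{-\theta}$. It preserves cuspidality and stable noncuspidality. We
refer to it as {\em rebasing}.

\begin{definition}
A {\em solution} of a pose $g\in\SE$ is a point of $F_D^{-1}(g)$. The {\em
workspace} is the image of $F_D$. A configuration $\theta$ is {\em singular} if
$\Delta_D(\theta)=0$. An {\em aspect} is a connected component of
$\{\Delta_D\ne0\}$. The design $D$ is {\em cuspidal} if some aspect contains two
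distinct solutions of the same pose.
\end{definition}

\begin{definition}
Let $f$ be a smooth map between manifolds of the same dimension, with Jacobian
determinant $\Delta$. A singular point $x$ of $f$ is a {\em fold} if
$d\Delta(x)k\neq0$ for every non-zero $k\in\ker df(x)$. It is a {\em cusp} if $f$
has the form $(w,t)\mapsto(w,t^3+w_1t)$ in suitable coordinates centred at $x$ and
$f(x)$.
\end{definition}

\begin{remark}\label{r:fold}
\begin{itemize}
\item At a fold the kernel of $df$ is a line, and $f$ has the form
$(w,t)\mapsto(w,t^2)$ in suitable coordinates \cite[Chapter III, \S4]{gg}. So at
most two solutions merge at a fold. In kinematics a cusp is often defined as a
point where three solutions merge. A fold is not a cusp in either sense.
\item Suppose that $\ker df(x)$ is spanned by $k\ne0$, and let $N$ be a non-zero
linear form vanishing on the image of $df(x)$. Then $d\Delta(x)k$ is a non-zero
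multiple of $N(d^2f(x)(k,k))$.
\item A robot with a cusp is cuspidal. In the normal form, the two points with
$w=(-\eps^2,0,\ldots,0)$ and $t=\pm\eps$ have the same image, and both lie in the
connected set $\{3t^2+w_1>0\}$.
\end{itemize}
\end{remark}

\subsection{Description of a Spherical Wrist}\label{s:wrist}

Suppose that the axes $L_i,L_{i+1},L_{i+2}$ pass through a point $c$, and that the
angles $\alpha:=\angle(u_i,u_{i+1})$ and $\beta:=\angle(u_{i+1},u_{i+2})$ lie in
$(0,\pi)$. After rebasing the angle $\theta_{i+1}$, we may assume that the three
directions are coplanar, with $u_i$ and $u_{i+2}$ on opposite sides of $L_{i+1}$.
Let $K$ be the group of rotations about $c$, and put
\[
\omega(\varphi,\psi,\chi):=R_i(\varphi)R_{i+1}(\psi)R_{i+2}(\chi)\in K,\qquad
h(W):=u_i\cdot\vec Wu_{i+2}\quad(W\in K).
\]
Decomposing $u_i$ and $u_{i+2}$ along and across $u_{i+1}$, we find
\begin{equation}\label{eq:h}
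h(\omega(\varphi,\psi,\chi))=\cos\alpha\cos\beta-\sin\alpha\sin\beta\cos\psi ,
\end{equation}
and the determinant of the three current directions is
$\pm\sin\alpha\sin\beta\sin\psi$.

\begin{lemma}\label{l:wrist}
\begin{enumerate}
\item[(i)] The map $\omega$ sends each of the sets $\{0<\psi<\pi\}$ and
$\{-\pi<\psi<0\}$ bijectively onto
\[
\Omega:=\{W\in K\;|\;\cos(\alpha+\beta)<h(W)<\cos(\alpha-\beta)\}.
\]
\item[(ii)] If $\beta<\alpha$ and $\alpha+\beta<\pi$, the same holds with all
inequalities in (i) replaced by weak ones.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:h}), on either half of the circle the value $h(W)$ determines $\psi$,
and the values that occur are the stated ones. In both cases they lie in $(-1,1)$.
Let $W$ and $\psi$ correspond in this way. The vectors $\vec Wu_{i+2}$ and
$\vec R_{i+1}(\psi)u_{i+2}$ make the same angle with $u_i$ and are not parallel to
it. So exactly one rotation $R_i(\varphi)$ takes the second to the first. Then
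$(R_i(\varphi)R_{i+1}(\psi))^{-1}W$ fixes $c$ and $u_{i+2}$, and equals
$R_{i+2}(\chi)$ for exactly one $\chi$.
\end{proof}

Let $X$ be the current position of $c$, and let $v_j$ be the velocity given to $X$
by the rotation about $L_j(\theta)$. Moving the origin to $X$ is a unimodular
change of twist coordinates, after which the twist of $L_j(\theta)$ consists of
its direction and $v_j$. Since $v_i=v_{i+1}=v_{i+2}=0$, the Jacobian becomes block
triangular. If $j,k,l$ are the three joints outside the wrist, we obtain
\begin{equation}\label{eq:block}
\Delta_D=\pm\sin\alpha\,\sin\beta\,\sin\theta_{i+1}\,\det(v_j,v_k,v_l),
\end{equation}
with a constant sign.

\subsection{Persistence of Folds}

The next statement lets us pass from a single robot to an open set of robots.

\begin{proposition}\label{prop:stab}
Let $m\ge1$, and let $D_0$ be a design with the following properties:
\begin{enumerate}
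\item[(i)] $\Delta_{D_0}=e\cdot\sin\theta_4$, where the smooth function $e$
vanishes nowhere;
\item[(ii)] every singular configuration is a fold;
\item[(iii)] every pose has at most $m$ solutions in $\{\Delta_{D_0}\ge0\}$ and at
most $m$ solutions in $\{\Delta_{D_0}\le0\}$.
\end{enumerate}
Then every design $D$ close enough to $D_0$ satisfies (ii) and (iii), with
$\Delta_D$ in place of $\Delta_{D_0}$. Moreover, it has exactly two aspects. Their
closures are $\{\Delta_D\ge0\}$ and $\{\Delta_D\le0\}$, and both are homeomorphic
to $\T^5\times[0,1]$.
\end{proposition}

\begin{proof}
As $D\to D_0$, the map $F_D$ converges to $F_{D_0}$ with all its derivatives. In
particular $\Delta_D/e$ is $C^1$-close to $\sin\theta_4$. On each
$\theta_4$-circle it therefore has exactly two zeros, both simple, which depend
smoothly on the other five angles. This gives the claim about the aspects.

Now let $D_j\to D_0$, and write $F_j,\Delta_j$ for $F_{D_j},\Delta_{D_j}$. Suppose
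that each $F_j$ has a singular point $x_j$ that is not a fold. Then there is a unit
vector $k_j$ with $dF_j(x_j)k_j=0$ and $d\Delta_j(x_j)k_j=0$. A limit point of the
pairs $(x_j,k_j)$ contradicts (ii) for $D_0$.

Suppose next that each $F_j$ takes the same value at $m+1$ distinct points of
$\{\Delta_j\ge0\}$; the other sign is treated alike. Passing to a subsequence, we
may assume that these points converge. Their limits lie in
$\{\Delta_{D_0}\ge0\}$ and have the same pose, so two of the limits coincide by
(iii). Hence there are points $x_j\ne x_j'$ with a common limit $x$ such that
\[
F_j(x_j)=F_j(x_j'),\qquad \Delta_j(x_j)\ge0,\qquad\Delta_j(x_j')\ge0 .
\]
If $x$ is nonsingular, choose coordinates in which $F_{D_0}$ is the identity. For
large $j$ the map $F_j$ is $C^1$-close to the identity on a fixed ball around $x$,
hence injective there, a contradiction.

If $x$ is a fold, choose coordinates with $F_{D_0}(w,t)=(w,t^2)$. The first five
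components of $F_j$, together with $t$, define a map that converges to the identity
with all derivatives. For large $j$ we use it as a new coordinate system. On a
fixed box we then have $F_j(w,t)=(w,f_j(w,t))$, where $f_j\to t^2$ in the $C^2$
topology. The points $x_j$ and $x_j'$ have the same coordinate $w$, and the
strictly convex function $f_j(w,\cdot)$ takes the same value at both. So
$\partial_tf_j$ is strictly negative at one of them and strictly positive at the
other. But on the box, $\Delta_j$ is the product of $\partial_tf_j$ and a
continuous function without zeros. This is again a contradiction.
\end{proof}

\subsection{The Singular Locus of a Generic Robot}

In this subsection we show that, for almost every design, the equation
$\Delta_D=0$ is regular outside a set of codimension four in $\T^6$.
\smallskip

Define $\delta:\De\to\R$ by $\delta(L_1,\ldots,L_6):=\det(L_1,\ldots,L_6)$, and let
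$B\subset\De$ be the set where $\delta$ and $d\delta$ both vanish. We first bound
the dimension of $B$. We use the nondegenerate form
\[
\langle(u,m),(u',m')\rangle:=u\cdot m'+u'\cdot m
\]
on $\R^6$. For $L\in\Li$, the vector $L$ and the tangent space $T_L\Li$ together
span the hyperplane $L^\perp$.
\smallskip

Since $\delta$ is linear in each column, we have $\delta=\langle w_i,L_i\rangle$
for a vector $w_i$ that depends only on the other five columns. This vector is
orthogonal to those five, and it vanishes exactly when they are linearly dependent.
At a point of $B$, the vector $w_i$ is also orthogonal to $L_i$ and to
$T_{L_i}\Li$. Hence $w_i\in\R L_i$ for every $i$. There are two cases.
\begin{itemize}
\item Some $w_i$ is non-zero. Then $\langle L_i,L_j\rangle=0$ for all $j\neq i$.
The connected analytic manifold $\Li$ lies in no hyperplane, so a hyperplane meets
it in dimension at most $3$. These designs form a set of dimension at most
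$4+5\cdot3=19$.
\item All $w_i$ vanish. Then the six twists have rank at most four, so two of them
lie in the span of the other four. On a four-dimensional subspace $V\subset\R^6$
the quadratic form $u\cdot m$ is not identically zero, so its null cone in $V$ has
dimension at most $3$. Since $\Li$ meets each ray at most once, we get
$\dim(\Li\cap V)\le2$. These designs form a set of dimension at most
$4\cdot4+2\cdot2=20$.
\end{itemize}
Thus $\dim B\le20$.
\smallskip

Now consider the map $\Lambda:\T^6\times\De\to\De$ given by
$\Lambda(\theta,D):=D^\theta$, so that $\Delta_D(\theta)=\delta(\Lambda(\theta,D))$.
For each $\theta$ it is a diffeomorphism in $D$. Therefore $Z:=\Lambda^{-1}(B)$ is
a closed semialgebraic set of dimension at most $26$. The designs $D$ for which
the fibre $Z_D\subset\T^6$ has dimension at least $3$ form a semialgebraic set
$\Nn_1$ of dimension at most $23$.

For the same reason, $0$ is a regular value of $\delta\circ\Lambda$ on the
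complement of $Z$. Its zero set there is a smooth semialgebraic manifold. Let
$\Nn_2$ be the set of critical values of the projection of this manifold to $\De$.
By the semialgebraic Sard theorem \cite[Theorem 9.6.2]{bcr}, we have
$\dim\Nn_2\le23$. For $D\notin\Nn_2$, the value $0$ is regular for $\Delta_D$ on
$\T^6\setminus Z_D$. Setting $\Nn:=\Nn_1\cup\Nn_2$, we have proved the following.

\begin{proposition}\label{prop:gen}
There is a semialgebraic set $\Nn\subset\De$ of dimension at most $23$ such that,
for every $D\notin\Nn$, the set
\[
\{\theta\in\T^6\;|\;\Delta_D(\theta)=0,\ d\Delta_D(\theta)=0\}
\]
has dimension at most $2$.
\end{proposition}

\subsection{Existence of Folds in Positioning Arms}

A design is {\em wrist-partitioned} if $L_4,L_5,L_6$ have a common point $c$. Its
{\em arm} is the map
\[
G:\T^3\to\R^3,\qquad
G(\theta_1,\theta_2,\theta_3):=R_1(\theta_1)R_2(\theta_2)R_3(\theta_3)\,c .
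\]
We show that a small change of the design produces a fold of $G$.
\smallskip

Let $N$ be a unit vector. The function $N\cdot G$ attains a maximum on $\T^3$, and
after rebasing we may assume that it does so at $0$. Then the three vectors
$v_i=\partial_iG(0)$ are orthogonal to $N$. This says that each of $L_1,L_2,L_3$
lies in a plane containing the line $\ell:=c+\R N$.

Move each $L_i$ slightly within its plane, so that it meets $\ell$ in exactly one
point $c-\lambda_iN$, with $\lambda_i\neq0$. Then rotate these lines slightly about
$\ell$, so that the three planes become distinct. Now
\[
v_i=\lambda_i\,u_i\times N
\]
is a non-zero normal vector of the $i$-th plane. Hence the $v_i$ are pairwise
independent and span $N^\perp$. The kernel of $dG(0)$ is spanned by a vector $k$,
and the vectors $z_i:=k_iv_i$ are non-zero and satisfy $z_1+z_2+z_3=0$.

For $i\le j$ we have $\partial_i\partial_jG(0)=u_i\times v_j$ and
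$N\cdot(u_i\times v_j)=-(v_i\cdot v_j)/\lambda_i$. It follows that
\begin{align*}
N\cdot d^2G(0)(k,k)
&=-\sum_{i=1}^3\frac1{\lambda_i}\;z_i\cdot\Bigl(z_i+2\sum_{j>i}z_j\Bigr)\\
&=|z_1|^2\Bigl(\frac1{\lambda_1}-\frac1{\lambda_2}\Bigr)
+|z_3|^2\Bigl(\frac1{\lambda_2}-\frac1{\lambda_3}\Bigr).
\end{align*}
Translating $L_1$ along $\ell$ changes $\lambda_1$ and rescales $v_1$. If we
rescale $k_1$ accordingly, the $z_i$ stay the same. So an arbitrarily small
translation makes the last expression non-zero, and then $0$ is a fold of $G$ by
Remark \ref{r:fold}. Finally, we may turn the wrist axes slightly about $c$, which
does not affect $G$. We arrive at the following statement.

\begin{proposition}\label{prop:arm}
Every wrist-partitioned design is a limit of wrist-partitioned designs whose arm
has a fold and in which the line $L_5$ is distinct from $L_4$ and $L_6$.
\end{proposition}

\section{Real Inverse Kinematics}

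We now construct the robots announced in the introduction. Let $a,r,b,\alpha,\beta$
be real numbers such that
\begin{enumerate}
\item[(i)] $0<r<a$ and $b>0$,
\item[(ii)] $0<\beta<\alpha$ and $\alpha+\beta<\pi/2$.
\end{enumerate}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and put $c:=(a+r)e_1$. The
design $D(a,r,b,\alpha,\beta)$ consists of the following lines:
\[
\begin{array}{c|c|c}
\text{axis}&\text{through the point}&\text{direction }u_i\\ \hline
L_1&0&e_3\\
L_2&ae_1&e_2\\
L_3&c&e_1\\
L_4&c&(\cos\alpha,\ \sin\alpha,\ 0)\\
L_5&c&(\cos(\alpha+\beta),\ \sin(\alpha+\beta),\ 0)\\
L_6&c+b\,u_5\times e_3&e_3
\end{array}
\]
With suitable orientations of the axes, its link lengths are $(a,0,0,0,b)$, its
twists are $(\pi/2,\pi/2,\alpha,\beta,\pi/2)$, and its offsets are $(0,r,0,0)$. The
axes $L_3,L_4,L_5$ form a wrist as in Section \ref{s:wrist}. The rotation about
$L_6$ gives $c$ the velocity $e_3\times(b\,e_3\times u_5)=-b\,u_5$.
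\smallskip

Write $A:=R_1(\theta_1)R_2(\theta_2)$ and
$W:=R_3(\theta_3)R_4(\theta_4)R_5(\theta_5)$. The current wrist centre is
\[
X(\theta_1,\theta_2):=Ac=\bigl((a+r\cos\theta_2)\cos\theta_1,\;
(a+r\cos\theta_2)\sin\theta_1,\;-r\sin\theta_2\bigr).
\]
Let $\varrho(x)$ be the distance from $x$ to the circle
$\{x_1^2+x_2^2=a^2,\ x_3=0\}$. Then $X$ is a diffeomorphism from $\T^2$ onto the
torus $S:=\{\varrho=r\}$, and the outward unit normal of $S$ at $X$ is
$\vec Au_3$.

To a pose $g$ we attach the parametrized circle
\[
\kappa_g(\varphi):=gR_6(-\varphi)\,c .
\]
It has radius $b$, and every oriented circle of radius $b$ arises in this way. Its
velocity $\kappa_g'(\varphi)$ is the image of $b\,u_5$ under the linear part of
$gR_6(-\varphi)$.

\begin{definition}
A parameter $\varphi\in\T$ is an {\em admissible crossing} of $g$ if
$\kappa_g(\varphi)\in S$ and the angle $\gamma$ between $\kappa_g'(\varphi)$ and
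the outward normal of $S$ lies in $[\alpha-\beta,\alpha+\beta]$.
\end{definition}

Since $\gamma<\pi/2$, the circle passes from $\{\varrho<r\}$ to $\{\varrho>r\}$ at
each admissible crossing.

\begin{proposition}\label{prop:ring}
Let $D=D(a,r,b,\alpha,\beta)$. Then
\begin{equation}\label{eq:det}
\Delta_D=\pm\,br\sin\alpha\sin\beta\;(a+r\cos\theta_2)\,
(\cos\alpha\cos\beta-\sin\alpha\sin\beta\cos\theta_4)\,\sin\theta_4 .
\end{equation}
Only the last factor can vanish, and every singular configuration is a fold. For
every pose $g$, the map $\theta\mapsto\theta_6$ is a bijection from the solutions
with $\theta_4\in[0,\pi]$ onto the admissible crossings of $g$. The same holds for
the solutions with $\theta_4\in[-\pi,0]$. A solution is nonsingular exactly when
$\alpha-\beta<\gamma<\alpha+\beta$.
\end{proposition}

\begin{proof}
The vectors $v_1=\partial_1X$ and $v_2=\partial_2X$ are orthogonal and tangent to
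$S$, of lengths $a+r\cos\theta_2$ and $r$. Furthermore $v_6=-b\,\vec A\vec Wu_5$,
and the component of this vector along the normal $\vec Au_3$ is $-b\,h(W)$. Now
(\ref{eq:h}) and (\ref{eq:block}) give (\ref{eq:det}). We have
$a+r\cos\theta_2>0$ and $h(W)\ge\cos(\alpha+\beta)>0$. In particular $v_1,v_2,v_6$
are always independent.

Let $\theta$ be singular, and let $k$ be a kernel vector with $k_4=0$, so that
$\sum_ik_iL_i(\theta)=0$. Evaluating the corresponding velocities at $X$, we get
$k_1=k_2=k_6=0$. The axes $L_3(\theta)$ and $L_5(\theta)$ are not parallel, since
$0<h(W)<1$. Hence $k=0$. So every non-zero kernel vector has $k_4\neq0$. By
(\ref{eq:det}), $d\Delta_D(\theta)$ is a non-zero multiple of $d\theta_4$.
Therefore $\theta$ is a fold.

The equation $F_D(\theta)=g$ means $gR_6(-\theta_6)=AW$. It implies
\[
\kappa_g(\theta_6)=X(\theta_1,\theta_2),\qquad
\kappa_g'(\theta_6)=b\,\vec A\vec Wu_5,\qquad \cos\gamma=h(W).
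\]
By (\ref{eq:h}), the parameter $\theta_6$ is an admissible crossing, and $\gamma$
is an endpoint of its interval exactly when $\sin\theta_4=0$.

Conversely, let $\theta_6$ be an admissible crossing. The point
$\kappa_g(\theta_6)\in S$ determines $\theta_1$ and $\theta_2$, and hence $A$. The
motion $W:=A^{-1}gR_6(-\theta_6)$ fixes $c$ and satisfies $h(W)=\cos\gamma$. By
Lemma \ref{l:wrist}(ii), it comes from exactly one triple
$(\theta_3,\theta_4,\theta_5)$ with $\theta_4\in[0,\pi]$, and from exactly one with
$\theta_4\in[-\pi,0]$.
\end{proof}

It remains to count the crossings. The second part of the next lemma uses the
familiar device of tangent balls for a surface of positive reach \cite{federer}.

\begin{lemma}\label{l:cross}
Every pose has at most two admissible crossings. If
\begin{equation}\label{eq:b}
b<\min\{r,a-r\}\,\cos(\alpha+\beta),
\end{equation}
it has at most one.
\end{lemma}

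\begin{proof}
Between two successive admissible crossings the circle must return from
$\{\varrho>r\}$ to $\{\varrho<r\}$, so it meets $S$ once more. The torus $S$ is the
zero set of
\[
(|x|^2+a^2-r^2)^2-4a^2(x_1^2+x_2^2).
\]
On a circle, $|x|^2$ is a trigonometric polynomial of degree at most one. So the
displayed function restricts to a trigonometric polynomial of degree at most two.
If there is an admissible crossing, this polynomial is not identically zero and has
at most four zeros. Three admissible crossings would give six.
\smallskip

Assume (\ref{eq:b}) and put $\rho:=\min\{r,a-r\}$. Let $P=\kappa_g(\varphi)$ be the
point of an admissible crossing, and let $N$ be the outward normal at $P$. The
points $P\pm\rho N$ lie in the closed half-plane bounded by $L_1$ that contains
$P$, so $\varrho(P\pm\rho N)=r\pm\rho$. The function $\varrho$ is $1$-Lipschitz.
Hence the two open balls of radius $\rho$ centred at $P\pm\rho N$ do not meet $S$.

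Let $t$ be the unit tangent of the circle at $P$, and let $n$ be the unit vector
pointing from $P$ to its centre. Then
\[
\kappa_g(\varphi+\sigma)-P=b\sin\sigma\;t+b(1-\cos\sigma)\;n ,
\]
and this vector has squared length $2b^2(1-\cos\sigma)$. Put
$\tau:=t\cdot N\ge\cos(\alpha+\beta)$ and $\nu:=n\cdot N$. A point $x$ lies in the
ball centred at $P\pm\rho N$ if and only if $|x-P|^2<\pm2\rho\,(x-P)\cdot N$. For
$x=\kappa_g(\varphi+\sigma)$ with $0<\sigma<2\pi$, this reads
\[
b/\rho<\pm\bigl(\tau\cot(\sigma/2)+\nu\bigr).
\]
So every intersection of the circle with $S$ other than $P$ satisfies
$|\tau\cot(\sigma/2)+\nu|\le b/\rho$. This confines $\cot(\sigma/2)$ to an interval
of length $2b/(\rho\tau)<2$. It therefore confines $\sigma$ to an interval of
length less than
\[
\int_{-1}^1\frac{2\,dy}{1+y^2}=\pi .
\]
In other words, all intersections other than $P$ lie on an arc that avoids $P$ and
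is shorter than a half-circle.

Suppose that there is a second admissible crossing, at the point $Q$. Then there
are intersections $P'$ and $Q'$ such that $P,P',Q,Q'$ are distinct and occur in
this cyclic order. By what we have shown for $P$, the arc from $P'$ through $Q$ to
$Q'$ is shorter than a half-circle. By the same statement for $Q$, so is the arc
from $Q'$ through $P$ to $P'$. The two arcs cover the circle, a contradiction.
\end{proof}

\begin{theorem}\label{th:A}
Let $a,r,b,\alpha,\beta$ satisfy the conditions (i), (ii) above and (\ref{eq:b}).
Then $D(a,r,b,\alpha,\beta)$ has an open neighbourhood in $\De$ in which every
design $D$ is noncuspidal. More precisely, $D$ has exactly two aspects, all its
singular configurations are folds, and $F_D$ maps the closure of each aspect
homeomorphically onto the workspace.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ring} and Lemma \ref{l:cross}, the design
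$D(a,r,b,\alpha,\beta)$ satisfies the hypotheses of Proposition \ref{prop:stab}
with $m=1$. So every nearby $D$ has only folds and exactly two aspects, and $F_D$
is injective on the closure of each aspect. In particular $D$ is noncuspidal.

The manifold $\SE$ is connected and not compact, so $F_D$ has degree zero. Hence a
regular value has equally many solutions in the two aspects. The nonsingular
configurations are dense in $\T^6$, and $F_D$ is open near each of them. By Sard's
theorem the regular values are therefore dense in the workspace. The image of the
closure of an aspect is compact and contains all regular values in the workspace,
so it is the whole workspace. A continuous bijection between compact Hausdorff
spaces is a homeomorphism.
\end{proof}

\begin{theorem}\label{th:B}
Let $b=a$, let the conditions (i), (ii) above hold, and suppose that
\begin{equation}\label{eq:ang}
\alpha-\beta<\arcsin\frac r{2a}<\alpha+\beta .
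\end{equation}
Then $D(a,r,a,\alpha,\beta)$ has an open neighbourhood in $\De$ in which every
design $D$ is cuspidal and has no cusp. More precisely, $D$ has exactly two
aspects, all its singular configurations are folds, no pose has more than four
solutions, and some pose has two solutions in each aspect.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ring} and Lemma \ref{l:cross}, we may apply Proposition
\ref{prop:stab} with $m=2$. It remains to find a pose with two solutions in each
aspect.

Choose $g$ so that $\kappa_g$ is the circle $\{x_2=0,\ x_1^2+x_3^2=a^2\}$. The
plane $x_2=0$ cuts the solid torus in two discs of radius $r$, and the circle
passes through their centres $\pm ae_1$. It leaves each disc at one point. The
outward normal of $S$ at that point is the direction of the chord that comes from
the centre of the disc. A chord of length $r$ in a circle of radius $a$ makes the
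angle $\arcsin(r/2a)$ with the tangent. By (\ref{eq:ang}) and Proposition
\ref{prop:ring}, the pose $g$ has four nonsingular solutions, two for each sign of
the Jacobian determinant.

By the implicit function theorem, these four solutions persist for all nearby $D$,
with the same signs. The sets $\{\Delta_D>0\}$ and $\{\Delta_D<0\}$ are the two
aspects of $D$, so $D$ is cuspidal.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] The robots of the introduction have $a=4$, $r=2$, $\alpha=30^\circ$ and
$\beta=20^\circ$. For $b=1$, condition (\ref{eq:b}) reads $1<2\cos50^\circ$. For
$b=4$, condition (\ref{eq:ang}) reads $\sin10^\circ<1/4<\sin50^\circ$. Both are
true.
\item[(ii)] The axes depend continuously on the Denavit--Hartenberg parameters.
Hence both theorems also give non-empty open sets in the space of those parameters.
\item[(iii)] A non-empty open subset of $\De$ lies in no proper algebraic subset.
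So both open sets contain robots in which no two consecutive axes are coplanar and
whose inverse kinematic problem has the generic number of $16$ complex solutions
\cite{rr}. For the robots of Theorem \ref{th:A}, no more than two solutions are ever
real.
\item[(iv)] A robot of Theorem \ref{th:A} has two continuous inverse kinematic maps
defined on its entire workspace, which is homeomorphic to $\T^5\times[0,1]$. It can
follow every continuous path in the workspace, starting from any solution of the
initial pose, and closed paths lift to closed paths.
\end{enumerate}
\end{remark}

Let us now turn to wrist-partitioned robots. Here the wrist and the arm become
singular independently of each other, and the following lemma shows what this
implies for nearby designs. We write $\Nn$ for the exceptional set of Proposition
\ref{prop:gen}.

\begin{lemma}\label{l:crossing}
Let $D_0$ be a design. Suppose that $\T^6$ contains a coordinate box
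$E\times[-\eta,\eta]^2$, where $E\subset\R^4$ is a closed ball, on which
$\Delta_{D_0}(w,s,t)=st$. For $\eps,\eps'\in\{+,-\}$, let $A_{\eps\eps'}$ be the
aspect containing the quadrant $\{\eps s>0,\ \eps't>0\}$ of the box. Suppose that
some pose $g$ has four distinct solutions $x_{\eps\eps'}\in A_{\eps\eps'}$. Then
every design $D\notin\Nn$ close enough to $D_0$ is cuspidal.
\end{lemma}

\begin{proof}
Choose compact connected sets $K_{\eps\eps'}\subset A_{\eps\eps'}$ that contain a
neighbourhood of $x_{\eps\eps'}$ and the part
$\{\eps s\ge\eta/4,\ \eps't\ge\eta/4\}$ of the box. For $D$ close to $D_0$, the
function $\Delta_D$ has no zero on these sets. Moreover, $g$ still has four
distinct solutions, one near each $x_{\eps\eps'}$. So it suffices to join $K_{++}$
to $K_{--}$, or $K_{+-}$ to $K_{-+}$, by a path on which $\Delta_D\neq0$.

For $w\in E$, the function $\Delta_D(w,\cdot,\cdot)$ is $C^2$-close to $st$. It
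therefore has a critical point $(s(w),t(w))$ that depends smoothly on $w$ and
satisfies $|s(w)|,|t(w)|<\eta/4$. Let $\mu(w)$ be the critical value. On the
interval $|\lambda|\le\eta/2$, the function
\[
\lambda\longmapsto\Delta_D\bigl(w,\,s(w)+\lambda,\,t(w)+\lambda\bigr)
\]
is convex, with minimum $\mu(w)$ at $\lambda=0$. If $\mu(w)>0$ for some $w$, this
segment joins $K_{--}$ to $K_{++}$ without meeting a singularity. Likewise,
\[
\lambda\longmapsto\Delta_D\bigl(w,\,s(w)+\lambda,\,t(w)-\lambda\bigr)
\]
is concave, with maximum $\mu(w)$. If $\mu(w)<0$ for some $w$, this segment joins
$K_{-+}$ to $K_{+-}$.

In the remaining case $\mu$ vanishes identically. Then $\Delta_D$,
$\partial_s\Delta_D$ and $\partial_t\Delta_D$ vanish on the four-dimensional graph
of $w\mapsto(s(w),t(w))$. Differentiating $\mu$, we see that $\partial_w\Delta_D$
vanishes there too. By Proposition \ref{prop:gen}, this forces $D\in\Nn$.
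\end{proof}

\begin{theorem}\label{th:C}
Let $D_0$ be a wrist-partitioned design.
\begin{enumerate}
\item[(i)] If the arm of $D_0$ has a fold and the line $L_5$ is distinct from $L_4$
and $L_6$, then every design $D\notin\Nn$ close enough to $D_0$ is cuspidal.
\item[(ii)] In all cases, $D_0$ is a limit of cuspidal designs.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (i), using the notation of Section \ref{s:wrist} for the wrist
$L_4,L_5,L_6$. By (\ref{eq:block}) we have $\Delta_{D_0}=st$, where $s$ is a
non-zero constant multiple of $\det dG(\theta_1,\theta_2,\theta_3)$ and
$t=\sin\theta_5$. Let $y\in\T^3$ be a fold of $G$. Then $ds\neq0$ at $y$, so $s$
and $t$ are part of a coordinate system centred at $(y,0,0,0)$. Fix a coordinate
box around this point.

By the normal form of a fold, there are points $y^+,y^-$, as close to $y$ as we
like, with
\[
G(y^+)=G(y^-),\qquad s(y^+)>0>s(y^-).
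\]
Put $M^\pm:=R_1(y_1^\pm)R_2(y_2^\pm)R_3(y_3^\pm)$. Fix $W^+\in\Omega$ in advance,
and let $g:=M^+W^+$. The motion $W^-:=(M^-)^{-1}g$ fixes $c$ and is close to $W^+$,
so it also belongs to $\Omega$. By Lemma \ref{l:wrist}(i), for each choice of signs
$\eps,\eps'$ the pose $g$ has a solution in the set
\[
\{y^\eps\}\times\{(\theta_4,\theta_5,\theta_6)\;|\;\eps'\sin\theta_5>0\}.
\]
This set is connected, consists of nonsingular configurations, and meets the
quadrant $\{\eps s>0,\ \eps't>0\}$ of the box. So it lies in $A_{\eps\eps'}$, and
Lemma \ref{l:crossing} applies.

Since $\De\setminus\Nn$ is dense, every design as in (i) is a limit of cuspidal
designs. Assertion (ii) now follows from Proposition \ref{prop:arm}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] The usual anthropomorphic arms have a fold. Suppose that $L_2$ and $L_3$
are distinct and parallel, that $L_1$ is not parallel to them, and that
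$c\notin L_3$. The second and third joints move $c$ in a plane $\Pi$, and this
planar map has folds along the circle where the elbow is stretched. The map
$(\theta_1,p)\mapsto R_1(\theta_1)p$ on $\T\times\Pi$ is a local diffeomorphism
unless $p$ lies on a certain line of $\Pi$. So every point of the circle off that
line gives a fold of $G$.
\item[(ii)] Theorem \ref{th:C} does not require the wrist singularity to be a fold.
It therefore covers the standard wrist with $\alpha=\beta=90^\circ$.
\end{enumerate}
\end{remark}

Thus the noncuspidality of a wrist-partitioned robot always depends on exact
relations between its axes, while that of the robots in Theorem \ref{th:A} depends
on none. We have not determined all stably noncuspidal designs. In particular, we do
not know whether such a design can have a pose with more than two solutions.

\begin{thebibliography}{99}

\bibitem{bghm} B. Bank, M. Giusti, J. Heintz, G. M. Mbakop, Polar varieties and
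efficient real elimination, {\em Math. Z.} 238 (2001), 115--144.

\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy, {\em Real Algebraic Geometry},
Springer, 1998.

\bibitem{issac} D. Chablat, R. Pr\'ebet, M. Safey El Din, D. H. Salunkhe,
P. Wenger, Deciding cuspidality of manipulators through computer algebra and
algorithms in real algebraic geometry, {\em Proc. ISSAC 2022}; arXiv:2203.04578.

\bibitem{ccw} M. Coste, D. Chablat, P. Wenger, Nonsingular change of assembly mode
without any cusp, in {\em Advances in Robot Kinematics}, Springer, 2014.

\bibitem{hidden} M. Coste, P. Wenger, D. Chablat, Hidden cusps, in {\em Advances in
Robot Kinematics 2016}, Springer.

\bibitem{donelan} P. Donelan, Genericity conditions for serial manipulators, in
{\em Advances in Robot Kinematics: Analysis and Design}, Springer, 2008.

\bibitem{ew} A. J. Elias, J. T. Wen, Path planning and optimization for cuspidal 6R
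manipulators, arXiv:2501.18505 (2025).

\bibitem{federer} H. Federer, Curvature measures, {\em Trans. Amer. Math. Soc.} 93
(1959), 418--491.

\bibitem{gg} M. Golubitsky, V. Guillemin, {\em Stable Mappings and Their
Singularities}, Springer, 1973.

\bibitem{pl} D. K. Pai, M. C. Leu, Genericity and singularities of robot
manipulators, {\em IEEE Trans. Robotics Automat.} 8 (1992), 545--559.

\bibitem{pci} V. Parenti-Castelli, C. Innocenti, Position analysis of robot
manipulators: regions and subregions, {\em Proc. Advances in Robot Kinematics},
Ljubljana, 1988.

\bibitem{pieper} D. L. Pieper, {\em The Kinematics of Manipulators under Computer
Control}, PhD thesis, Stanford University, 1968.

\bibitem{rr} M. Raghavan, B. Roth, Inverse kinematics of the general 6R manipulator
and related linkages, {\em J. Mech. Des.} 115 (1993), 502--508.

\bibitem{ijrr} D. H. Salunkhe, T. Marauli, A. M\"uller, D. Chablat, P. Wenger,
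Kinematic issues in 6R cuspidal robots, guidelines for path planning and deciding
cuspidality, {\em Int. J. Robotics Res.} 44 (2025).

\bibitem{threeR} D. H. Salunkhe, C. Spartalis, J. Capco, D. Chablat, P. Wenger,
Necessary and sufficient condition for a generic 3R serial manipulator to be
cuspidal, {\em Mech. Mach. Theory} 171 (2022); arXiv:2202.08686.

\bibitem{wenger} P. Wenger, Cuspidal and noncuspidal robot manipulators, {\em
Robotica} 25 (2007); arXiv:1002.1773.

\bibitem{review} P. Wenger, D. Chablat, A review of cuspidal serial and parallel
manipulators, arXiv:2210.05204 (2022).

\end{thebibliography}

\end{document}
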